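\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon_n}
\newcommand{\te}{\tilde\epsilon_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}

\title{Hidden Markov Models with Finite State Space:\\ Posterior Concentration at the i.i.d.\ Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior distribution of the joint density of consecutive observations in hidden Markov models with finitely many states. The known concentration rates are those of i.i.d.\ density estimation divided by a lower bound on the transition probabilities. We remove this loss. For any irreducible true chain, the prior mass and entropy conditions of the i.i.d.\ theory give the i.i.d.\ rate for every prior if and only if the model has no superfluous state. With superfluous states, the same rate holds when the transition probabilities exceed a multiple of the squared rate, and this threshold is sharp. It also holds under every Dirichlet prior on the transitions, and extends to a random number of states. We apply these results to parametric emission distributions and to Dirichlet process mixtures of Gaussian distributions.
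\end{abstract}

\tableofcontents

\section{Introduction}

In a hidden Markov model (HMM), an unobserved Markov chain $(X_t)$ selects at each time the distribution from which the observation $Y_t$ is drawn. When the chain has finitely many states, these emission distributions can be modeled non parametrically, as in \citep{Yau11}. The parameters remain identifiable under rank conditions, see \citep{GCR16} and \citep{AHL16}. A Bayesian analysis usually combines a prior designed for i.i.d.\ density estimation with Dirichlet priors on the rows of the transition matrix $Q$. This paper asks whether the resulting posterior concentrates as fast as it would for i.i.d.\ observations. The loss is the $L_1$-distance between the stationary densities of $\ell$ consecutive observations.

Posterior consistency for this loss is proved in \citep{Ve15a}, and a general theorem on rates in \citep{Ve15b}. That theorem gives the rate $\e/\underline q_n$. Here $\e$ is determined by the prior on the emission distributions, through conditions stronger than those of \citet{GGV00}, and $\underline q_n$ bounds the entries of $Q$ from below outside a set of exponentially small prior mass. For a Dirichlet prior and a non parametric $\e$, the ratio $\e/\underline q_n$ tends to infinity. The tests behind this result come from \citet{GR14}, who treat parametric emission distributions and meet the same obstacle. For Dirichlet priors they obtain a rate which is polynomially slower than $n^{-1/2}$, provided the Dirichlet parameters are large enough.

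We determine when the factor $1/\underline q_n$ can be removed. We assume only the two conditions of the i.i.d.\ theory, and the true transition matrix may be any irreducible matrix. Theorem~\ref{th:main} gives the rate $\e$ in each of three situations:
\begin{itemize}
\item the model has the smallest number of states that can generate the true process, and the prior is arbitrary;
\item $\underline q_n$ is at least a large multiple of $\e^2$, which includes every case where $\e/\underline q_n\to0$;
\item the prior on $Q$ is of Dirichlet type, with arbitrary parameters.
\end{itemize}
Theorem~\ref{th:sharp} shows that the first two statements are sharp: the posterior can be inconsistent as soon as one state is superfluous, and it can be inconsistent when $\underline q_n$ is a small multiple of $\e^2$. Theorem~\ref{th:random} extends the third statement to a prior on the number of states with unbounded support.

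Several related problems have been studied. \citet{MR24} build on \citep{Ve15b} to analyze a cut posterior in the identifiable case. \citet{vH16} study the emptying of extra states in parametric HMMs. \citet{DOR20} prove posterior consistency for partially observed Markov models from a Kullback-Leibler condition on the complete data, an idea that we use in quantitative form. Frequentist estimators are studied in \citep{DGL16}, \citep{Leh19} and \citep{Lec23}, and, for independent trajectories of fixed length, in \citep{PLRH26}.

Section~\ref{se:not} fixes the model. Section~\ref{se:gen} states the three theorems and proves the first one from five lemmas. Section~\ref{se:app} gives two applications. The remaining proofs are in the appendices.

\section{Bayesian hidden Markov models and notations}\label{se:not}

Let $\mathcal F$ be the set of probability densities on a $\sigma$-finite measure space $(\mathcal Y,\lambda)$. We assume that it has more than one element, up to null sets. Write $[k]=\{1,\dots,k\}$, and let $\Delta_k$ and $\Delta_k^k$ be the sets of probability vectors and of transition matrices on $[k]$. A parameter with $k$ states is a pair $\theta=(Q,f)\in\Theta_k:=\Delta_k^k\times\mathcal F^k$. If $X_1\sim\nu\in\Delta_k$, the density of $Y_{1:\ell}=(Y_1,\dots,Y_\ell)$ is
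\begin{equation}\label{eq:dens}
p_\ell^{\nu,\theta}(y_{1:\ell})=\sum_{x_{1:\ell}\in[k]^\ell}\nu_{x_1}\prod_{t=1}^{\ell-1}Q_{x_tx_{t+1}}\prod_{t=1}^{\ell}f_{x_t}(y_t).
\end{equation}
Let $\mu^Q$ be an invariant distribution of $Q$, chosen measurably if there are several. We denote by $P^\theta$ the law of the process started from $\mu^Q$, and put $p_\ell^\theta=p_\ell^{\mu^Q,\theta}$.

The prior $\Pi$ is a distribution on $\bigcup_k\Theta_k$, the maps $(\theta,y)\mapsto f_i(y)$ being jointly measurable. The posterior is $\Pi(d\theta\,|\,Y_{1:n})\propto p_n^\theta(Y_{1:n})\Pi(d\theta)$. The observations come from $\theta^*=(Q^*,f^*)\in\Theta_{k^*}$, and we abbreviate $P^*=P^{\theta^*}$, $p^*_\ell=p_\ell^{\theta^*}$ and $\mu^*=\mu^{Q^*}$. Throughout, $Q^*$ \emph{is irreducible}. It may be periodic and may have zero entries. The loss is
\[
D_\ell(\theta,\theta^*)=\|p_\ell^\theta-p_\ell^*\|_1 .
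\]
We say that the posterior concentrates at rate $\e$ if, for every $\ell\ge1$ and every $M_n\to\infty$, we have $\Pi(D_\ell(\theta,\theta^*)\ge M_n\e\,|\,Y_{1:n})=o_{P^*}(1)$.

The \emph{order} of $\theta^*$ is the smallest number of states of a stationary HMM whose observations have the same law as under $P^*$. If $Q^*$ is invertible and the $f_i^*$ are linearly independent, then the kernel $p_2^*$ has rank $k^*$, so the order is $k^*$. We say that $k$ \emph{is fixed} if $\Pi(\Theta_k)=1$ and $k^*=k$. This covers overfitted models, because splitting a state into identical copies preserves irreducibility and the law of the observations.

For an array $a=(a_{ij})$ and $A,B\subset[k]$, write $a(A,B)=\sum_{i\in A,j\in B}a_{ij}$. The smallest stationary flow through a cut is
\[
\Phi(Q)=\min_{\emptyset\ne A\subsetneq[k]}\ \sum_{i\in A,\,j\notin A}\mu_i^QQ_{ij},
\]
with $\Phi=+\infty$ if $k=1$. The sum is the same for $A$ and $A^c$, and one of these sets has mass at least $1/2$. Hence $\Phi(Q)\ge\frac12\min_{i,j}Q_{ij}$.

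For two densities, or two probability vectors, let
\[
K(p^*,p)=\max\Big\{\int p^*\log\frac{p^*}{p},\ \int p^*\log^2\frac{p^*}{p}\Big\}.
\]
Since $\log^2r\le r-1$ for $r\ge1$, we have, for $0\le\delta\le1/2$,
\begin{equation}\label{eq:K}
p\ge(1-\delta)p^*\quad\Longrightarrow\quad K(p^*,p)\le3\delta .
\end{equation}
On $\mathcal F^k$ we use $d(f,f')=\max_i\|f_i-f_i'\|_1$, with covering numbers $\mathcal N(\epsilon,\cdot,d)$. The supremum norm of a vector is $\|\cdot\|$. The positive constants $c$, $C$ and those hidden in $\lesssim$ may depend on $\theta^*$, $\ell$ and the prior, but not on $n$. Inequalities involving $n$ are meant for $n$ large.

\section{General Theorem}\label{se:gen}

\subsection{Assumptions and main theorem}

Let $0<\te\le\e\to0$ satisfy $n\te^2\to\infty$ and $n\e^2\gtrsim\log n$. We use the following assumptions.
\begin{itemize}
\item[(K)] There exists $C_0>0$ such that $\Pi(B_n)\ge\exp(-C_0n\te^2)$, where
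\[
B_n=\big\{\theta\in\Theta_{k^*}:\ K(f_i^*,f_i)\le\te^2\text{ and }K(Q^*_{i\cdot},Q_{i\cdot})\le\te^2\text{ for all }i\big\}.
\]
\item[(S)] There exist integers $k_n$ with $k_n^2\log n\lesssim n\e^2$ and sets $\mathcal F_{n,k}\subset\mathcal F^k$ such that
\[
\max_{k\le k_n}\log\mathcal N(\e,\mathcal F_{n,k},d)\lesssim n\e^2,\qquad
\Pi(k>k_n\text{ or }f\notin\mathcal F_{n,k})\lesssim e^{-(C_0+4)n\te^2}.
\]
\end{itemize}
When $k$ is fixed we take $k_n=k$. These are then the Kullback-Leibler and sieve conditions of \citet{GGV00}, written for the emission densities and the rows of $Q$. For fixed $k$, a prior of Dirichlet type is one that satisfies:
\begin{itemize}
\item[(Dir)] $Q$ and $f$ are independent, and the Lebesgue density of $Q$ lies between two positive multiples of $\prod_{i,j}Q_{ij}^{\alpha_{ij}-1}$, for some $\alpha_{ij}>0$.
\end{itemize}

\begin{theorem}\label{th:main}
Let $k$ be fixed, let $\ell\ge1$, and assume \textup{(K)} and \textup{(S)}. There exists $M>0$ such that
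\begin{equation}\label{eq:main}
\Pi\big(D_\ell(\theta,\theta^*)\ge M\e\ \text{ and }\ \Phi(Q)\ge M\e^2\ \big|\ Y_{1:n}\big)=o_{P^*}(1),
\end{equation}
and such that the following statements hold.
\begin{itemize}
\item[\textup{(i)}] If $\theta^*$ has order $k$, then $\Pi(D_\ell(\theta,\theta^*)\ge M\e\,|\,Y_{1:n})=o_{P^*}(1)$.
\item[\textup{(ii)}] The same conclusion holds, whatever the order, if $\Pi(\Phi(Q)<M\e^2)\lesssim e^{-(C_0+4)n\te^2}$.
\item[\textup{(iii)}] Under \textup{(Dir)}, whatever the order, it holds with $M$ replaced by any $M_n\to\infty$.
\end{itemize}
\end{theorem}

Let us compare this with Theorem 3.1 of \citep{Ve15b}, whose notation and labels we borrow in this paragraph. That theorem assumes $\min Q^*_{ij}\ge\underline q^*>0$ and four conditions (A)--(D). Its inequality (A.1) bounds the second integral in $K(f_i^*,f_i)$ by $\te^2$. For the first, with the set $S$ and the auxiliary densities $\tilde f_i$ of (A),
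\[
\int f_i^*\log\frac{f_i^*}{f_i}\le\int_{S^c}f_i^*\log\frac{f_i^*}{f_i}+\int_Sf_i^*\log\frac{\tilde f_i}{f_i}+\int_S\frac{(f_i^*-\tilde f_i)^2}{\tilde f_i}+\int_{S^c}\tilde f_i\le4\te^2 .
\]
Thus (A)--(C) imply (K) and (S), with both sequences multiplied by $2(k/\underline q^*)^{1/2}$. The condition $n\e^2\gtrsim\log n$ is not stated there, but is used when the entropy of the transition matrices is absorbed. Finally, (D) implies the hypothesis of (ii) as soon as $\underline q_n/\e^2\to\infty$. So whenever that theorem gives a rate $\e/\underline q_n\to0$, Theorem~\ref{th:main} improves it to $\e$. Moreover, (K) contains no condition linking two different emission densities.

The next result shows that (i) and (ii) cannot be improved. Note that $D_\ell\ge D_1$ for all $\ell$.

\begin{theorem}\label{th:sharp}
Let $0<s<1/2$ and $\e=\te=n^{-s}$.
\begin{itemize}
\item[\textup{(i)}] For every $\theta^*\in\Theta_k$ of order less than $k$, there exist $c>0$ and a prior on $\Theta_k$ satisfying \textup{(K)} and \textup{(S)} such that $\Pi(D_1(\theta,\theta^*)\ge c\,|\,Y_{1:n})\to1$ in $P^*$-probability.
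\item[\textup{(ii)}] The same inconsistency occurs in an example where $k=2$, $Q^*_{ij}=1/2$, $Q$ and $f$ are a priori independent, \textup{(K)} and \textup{(S)} hold, and for every $C>0$ there exists $c'>0$ such that $\Pi(\min_{i,j}Q_{ij}<c'\e^2)=o(e^{-Cn\e^2})$.
\end{itemize}
\end{theorem}

In practice the order is unknown and $k$ is often given a prior. We then assume:
\begin{itemize}
\item[(Dir$'$)] Given $k$, the matrix $Q$ is independent of $f$ and has independent Dirichlet rows. The parameters satisfy $\alpha^{(k)}_{ij}=\alpha^{(k)}_{ji}\in[\underline\alpha,\overline\alpha]$, where $0<\underline\alpha\le\overline\alpha<\infty$ do not depend on $k$.
\end{itemize}
This includes uniform rows and the sticky choice $\alpha_{ij}=\alpha+\alpha'\one_{i=j}$.

\begin{theorem}\label{th:random}
Under \textup{(K)}, \textup{(S)} and \textup{(Dir$'$)}, the posterior concentrates at rate $\e$.
\end{theorem}

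Theorems~\ref{th:random} and~\ref{th:sharp} are proved in Appendices~\ref{ap:dir} and~\ref{ap:sharp} respectively.

\subsection{Proof of Theorem \ref{th:main}}\label{se:proof}

A slowly mixing chain may spend the whole sample in a set of states which imitates $\theta^*$, while its stationary distribution charges other states. No test detects such a parameter. We therefore keep the hidden path in the analysis, and compare $\mu^Q$ with the time that this path spends in each state.

Let $\Pn$ be the law of $(\theta,X_{1:n},Y_{1:n})$ obtained by drawing $Y_{1:n}$ from $P^*$, and then $(\theta,X_{1:n})$ from its joint posterior (from its prior, if the marginal likelihood vanishes). Under $\Pn$, the path $X_{1:n}$ is an imputed path and not the true one. It suffices to bound $\Pn$-probabilities, since $\Pn(\theta\in\cdot)=E^*\Pi(\cdot\,|\,Y_{1:n})$. Put
\[
N_{ij}=\sum_{t=1}^{n-1}\one_{X_t=i,\,X_{t+1}=j},\qquad N_i=\sum_jN_{ij},\qquad R_{ij}=N_iQ_{ij}.
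\]
Entrances into a set and exits from it alternate, so
\begin{equation}\label{eq:alt}
|N(A,A^c)-N(A^c,A)|\le1\qquad\text{for all }A\subset[k].
\end{equation}
For $w\in[0,\infty)^k$, define
\[
A_s=\{i:w_i>s\},\qquad J(w)=\int_0^\infty\sqrt{N(A_s,A_s^c)}\,ds .
\]

The first lemma, proved in Appendix~\ref{ap:ev}, plays the role of Lemmas 1 and 10 of \citep{GV07}.

\begin{lemma}\label{le:transfer}
Assume \textup{(K)}. If the sets $E_n$ satisfy
\[
\int P^\theta\big((\theta,X_{1:n},Y_{1:n})\in E_n\big)\,\Pi(d\theta)\lesssim e^{-(C_0+4)n\te^2},
\]
then $\Pn(E_n)\to0$.
\end{lemma}

The next two lemmas are proved in Appendix~\ref{ap:key}. Neither involves the mixing properties of $Q$.

\begin{lemma}\label{le:key}
Assume \textup{(K)} and \textup{(S)}, and let $\ell\ge1$. With $\Pn$-probability tending to one, $k\le k_n$ and, simultaneously for all $\nu\in\Delta_k$ and $w\in[0,\infty)^k$,
\[
\|p_\ell^{\nu,\theta}-p_\ell^*\|_1\le C\Big\{(1+\|w\|)\e+\frac{J(w)}{\sqrt n}+\sum_i\Big|\nu_i-\frac{w_iN_i}{n}\Big|\Big\}.
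\]
\end{lemma}

\begin{lemma}\label{le:cuts}
Assume \textup{(K)} and \textup{(S)}. With $\Pn$-probability tending to one, for all $A\subset[k]$,
\[
\big|\sqrt{N(A,A^c)}-\sqrt{R(A,A^c)}\big|\le C\sqrt n\,\e .
\]
\end{lemma}

The last two lemmas, proved in Appendices~\ref{ap:order} and~\ref{ap:dir}, serve for (i) and (iii).

\begin{lemma}\label{le:order}
If $\theta^*$ has order $k$, there exist $L\ge1$ and $\delta>0$ with the following property. If $\theta\in\Theta_k$ and $\nu\in\Delta_k$ satisfy $\|p_L^{\nu,\theta}-p_L^*\|_1\le\delta$ and $\|\nu Q-\nu\|\le\delta$, then $\min_i\nu_i\ge\delta$.
\end{lemma}

\begin{lemma}\label{le:dir}
Assume \textup{(Dir)}. The conditional laws of $\max_in\mu_i^Q/(N_i+1)$ given $X_{1:n}=x_{1:n}$ under $\Pn$ are tight, uniformly in $n$ and in $x_{1:n}\in[k]^n$.
\end{lemma}

We also use an elementary consequence of stationarity. Given any weights $m_i>0$, put
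\begin{equation}\label{eq:wF}
w_i=n\mu_i^Q/m_i,\qquad F_{ij}=m_iQ_{ij},
\end{equation}
so that $w_iF_{ij}=n\mu_i^QQ_{ij}$. If $s<s'$ are two consecutive values taken by $w$ and $A=A_s$, then
\begin{equation}\label{eq:bal}
s'F(A,A^c)\le\sum_{i\in A,\,j\notin A}w_iF_{ij}=\sum_{i\notin A,\,j\in A}w_iF_{ij}\le sF(A^c,A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work on the events of Lemmas~\ref{le:key} and~\ref{le:cuts}, and use \eqref{eq:wF} with $m_i=N_i+n\e^2$. Then $0\le F(A,A^c)-R(A,A^c)\le kn\e^2$. By \eqref{eq:alt} and Lemma~\ref{le:cuts}, there exists $\rho=C_k\sqrt n\,\e$ such that, for every $A$, the three numbers
\[
\sqrt{F(A,A^c)},\qquad\sqrt{F(A^c,A)},\qquad\sqrt{N(A,A^c)}
\]
are within $\rho$ of one another.

Let $s<s'$ be consecutive values of $w$ and $A=A_s$. Taking square roots in \eqref{eq:bal} gives $(\sqrt{s'}-\sqrt s)\sqrt{F(A,A^c)}\le\rho\sqrt s$. Multiplying by $\sqrt{s'}+\sqrt s$, we get $(s'-s)\sqrt{F(A,A^c)}\le2\rho\|w\|$, and so $(s'-s)\sqrt{N(A,A^c)}\le3\rho\|w\|$. Summing over consecutive values yields $J(w)\le3k\rho\|w\|$. Also $\sum_i|\mu_i^Q-w_iN_i/n|\le k\e^2\|w\|$. Lemma~\ref{le:key} with $\nu=\mu^Q$ therefore gives
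\begin{equation}\label{eq:W}
D_\ell(\theta,\theta^*)\le C_k'(1+\|w\|)\,\e,\qquad\text{where }\ \|w\|=\max_i\frac{n\mu_i^Q}{N_i+n\e^2}.
\end{equation}
It remains to bound $\|w\|$ in each case.

Suppose that $n\Phi(Q)\ge4^{k+1}\rho^2$. Since $\sum_iw_im_i=n\le\sum_im_i$, the smallest value of $w$ is at most $1$. If $s<s'$ are consecutive values with $s\le4^k$, then \eqref{eq:bal} gives $sF(A^c,A)\ge n\Phi(Q)$, so $F(A^c,A)\ge4\rho^2$. Hence $F(A,A^c)\ge F(A^c,A)/4$, and \eqref{eq:bal} gives $s'\le4s$. By induction, $\|w\|\le4^{k-1}$. This proves \eqref{eq:main} for $M$ large, and (ii) follows from Lemma~\ref{le:transfer}.

For (i), let $\hat\nu_i=N_i/(n-1)$ and take $L,\delta$ from Lemma~\ref{le:order}. Apply Lemma~\ref{le:key} with block length $L$, with $\nu=\hat\nu$ and with the constant weight vector $n/(n-1)$, for which $J=0$. This gives $\|p_L^{\hat\nu,\theta}-p_L^*\|_1\lesssim\e$ with probability tending to one. Next,
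\[
(n-1)(\hat\nu Q-\hat\nu)_j=R(\{j\}^c,\{j\})-R(\{j\},\{j\}^c).
\]
Both terms are at most $n$ and their square roots differ by $O(\sqrt n\,\e)$, so $\|\hat\nu Q-\hat\nu\|\lesssim\e$. Lemma~\ref{le:order} gives $\min_i\hat\nu_i\ge\delta$. Hence $\|w\|\le2/\delta$ in \eqref{eq:W}.

For (iii), Lemma~\ref{le:dir} shows that $\|w\|$ is bounded in $\Pn$-probability, and \eqref{eq:W} concludes.
\end{proof}

\section{Applications}\label{se:app}

Theorems 4.1 and 4.3 of \citep{Ve15b} verify the conditions (A)--(C) of that paper for two priors on the emission densities. By Theorem~\ref{th:main}, the rates $\e$ found there also hold with Dirichlet rows. Below we check (K) and (S) directly, which requires less of the true densities and allows $k$ to be random. In both examples the emission densities are i.i.d.\ given $k$, from a distribution $\Pi_f$. The proofs are in Appendix~\ref{ap:app}.

\subsection{Parametric emission distributions}

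Let $\Pi_f$ be the law of $g_\gamma$, where $\gamma\in\Gamma\subset\mathbb R^d$, and let $f_i^*=g_{\gamma_i^*}$ with $\gamma_i^*$ interior to $\Gamma$. Assume:
\begin{itemize}
\item[(P)] The prior on $\gamma$ has a finite moment of some positive order, and a density bounded below near each $\gamma_i^*$. Near $\gamma_i^*$, we have $K(g_{\gamma_i^*},g_\gamma)\lesssim\|\gamma-\gamma_i^*\|$. On $\Gamma$, we have $\|g_\gamma-g_{\gamma'}\|_1\lesssim(1+\|\gamma\|+\|\gamma'\|)^C\|\gamma-\gamma'\|$.
\end{itemize}

\begin{corollary}\label{co:par}
Assume \textup{(P)}. If $k$ is fixed and \textup{(Dir)} holds, the posterior concentrates at rate $\sqrt{(\log n)/n}$. If \textup{(Dir$'$)} holds, $\Pi(k=k^*)>0$ and $\Pi(k>r)\lesssim e^{-cr}$, it concentrates at rate $(\log n)^{3/2}/\sqrt n$.
\end{corollary}

For Dirichlet$(\alpha_1,\dots,\alpha_k)$ rows with $a=\sum_j\alpha_j$, Theorem 1 of \citep{GR14} requires $a>k(k-1+d)$ and gives the rate $n^{-1/2+k(k-1+d)/(2a)}\log n$. The likelihood used there starts the chain at time $0$ from a fixed distribution with full support. Our proof for fixed $k$ covers that convention too: after conditioning on $X_0$, the factor $\mu^Q_{x_1}$ in \eqref{eq:cond} below becomes $Q_{x_0x_1}$, which only raises one Dirichlet parameter by one.

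\subsection{Dirichlet process mixtures of Gaussian distributions}

Let $\lambda$ be the Lebesgue measure on $\mathbb R$ and $\phi_\sigma$ the centered Gaussian density with variance $\sigma^2$. Let $\Pi_f$ be the law of $\phi_\sigma*P$, where $P\sim DP(G)$, the measure $G$ is a positive multiple of a Gaussian distribution, and $\sigma$ is an independent inverse gamma variable. Fix $\beta,\tau>0$ and let $r$ be the largest integer strictly below $\beta$. We assume that each $g=f_i^*$ satisfies the conditions of \citet{STG13}:
\begin{itemize}
\item[(H)] We have $g(y)\lesssim\exp(-c|y|^\tau)$, and there exist a function $L$ and $\varepsilon>0$ such that
\begin{gather*}
|g^{(r)}(y+z)-g^{(r)}(y)|\le L(y)e^{Cz^2}|z|^{\beta-r}\qquad(y,z\in\mathbb R),\\
\int g\,(L/g)^{(2\beta+\varepsilon)/\beta}<\infty,\qquad\int g\,(|g^{(j)}|/g)^{(2\beta+\varepsilon)/j}<\infty\quad(1\le j\le r).
\end{gather*}
\end{itemize}
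No comparison between the tails of different emission densities is needed, in contrast with condition (T2) of \citep{Ve15b}.

\begin{corollary}\label{co:dpm}
Assume \textup{(H)}. Suppose either that $k$ is fixed and \textup{(Dir)} holds, or that \textup{(Dir$'$)} holds with $\Pi(k=k^*)>0$ and $\Pi(k>j)\lesssim\exp(-cj^2\log j)$. Then the posterior concentrates at rate
\[
n^{-\beta/(2\beta+1)}(\log n)^t\qquad\text{for every }t>t_0:=\frac{2+1/\tau+1/\beta}{2+1/\beta}.
\]
\end{corollary}

This is the rate obtained in \citep{STG13} for i.i.d.\ observations, including the power of the logarithm. Its polynomial part is minimax already in that submodel. In the second case, the prior depends neither on $\beta$ nor on the number of states.

\appendix

\section{Proof of Lemma \ref{le:transfer}: control of the marginal likelihood}\label{ap:ev}

As in \citep{DOR20}, we work with the complete data. In this proof $(X,Y)=(X_{1:n},Y_{1:n})$ has law $P^*$. Let $p^\theta(x,y)$ be the joint density under $P^\theta$, let $\bar p(x,y)=\int p^\theta(x,y)\Pi(d\theta)$, and let $\bar p(y)=\sum_x\bar p(x,y)$.

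By Pinsker's inequality, $Q\to Q^*$ uniformly on $B_n$. Since $\mu^*$ is positive and is the only invariant distribution of $Q^*$, we have $\mu_i^Q\ge\mu_i^*/2$ on $B_n$ for $n$ large. So, for $\theta\in B_n$,
\[
\log\frac{p^*(X,Y)}{p^\theta(X,Y)}\le\log2+\sum_{t=1}^{n-1}\log\frac{Q^*_{X_tX_{t+1}}}{Q_{X_tX_{t+1}}}+\sum_{t=1}^n\log\frac{f^*_{X_t}(Y_t)}{f_{X_t}(Y_t)}.
\]
Reveal the variables in the order $X_1,Y_1,X_2,Y_2,\dots$ Each of the $2n-1$ summands has conditional mean and conditional second moment at most $\te^2$. The right side is thus at most $\log2+2n\te^2+V_\theta$, where $V_\theta$ is a sum of martingale increments with $E^*V_\theta^2\le2n\te^2$. The average $\bar V$ of $V_\theta$ under $\Pi(\cdot\,|\,B_n)$ satisfies the same bound. By Jensen's and Chebyshev's inequalities, with probability tending to one,
\[
\frac{\bar p(X,Y)}{p^*(X,Y)}\ge\frac{\Pi(B_n)}{2}\,e^{-2n\te^2-\bar V}\ge e^{-(C_0+5/2)n\te^2}.
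\]
The conditional expectation of the left side given $Y$ is at most $\bar p(Y)/p_n^*(Y)$. By the conditional Markov inequality, $\bar p(Y)/p_n^*(Y)\ge e^{-(C_0+3)n\te^2}$ with probability tending to one. Bayes' formula now gives
\[
\Pn(E_n)\le o(1)+e^{(C_0+3)n\te^2}\int P^\theta\big((\theta,X_{1:n},Y_{1:n})\in E_n\big)\,\Pi(d\theta)\to0.\tag*{$\square$}
\]

\section{Proofs of Lemmas \ref{le:key} and \ref{le:cuts}: control of the imputed path}\label{ap:key}

For a measurable $g:\mathcal Y^\ell\to[-1,1]$, put
\[
Z_t=g(Y_{t:t+\ell-1})-\int gp_\ell^*,\qquad h^\theta(i)=\int g\,(p_\ell^{\delta_i,\theta}-p_\ell^*),
\]
where $\delta_i$ is the point mass at $i$. Both quantities are bounded by $2$ in absolute value. The imputed path depends on the data, so we need a bound on sums of the $Z_t$ which is uniform over sets of times. A union bound would lose a logarithmic factor. We avoid this with stopping times, as in the proof of the variation inequality of \citet{Lep76}.

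\begin{lemma}\label{le:int}
There exists $b$, depending only on $Q^*$ and $\ell$, with the following property. For every $g$ and every integer $m\ge1$, with $P^*$-probability at least $1-e^{-m}$, every union $I$ of at most $m$ intervals of $\{1,\dots,n-\ell\}$ satisfies $\sum_{t\in I}Z_t\le9b\sqrt{nm}$.
\end{lemma}

\begin{proof}
Since $Q^*$ is irreducible and $\sum_i\mu_i^*h^{\theta^*}(i)=0$, the equation $u-Q^*u=h^{\theta^*}$ has a solution with $\|u\|\le C(Q^*)$. Let $\mathcal K_t=\sigma(X_{1:t+\ell-1},Y_{1:t+\ell-1})$ and
\[
U_t=E^*\big[Z_t+\dots+Z_{t+\ell-1}+u(X_{t+\ell})\,\big|\,\mathcal K_t\big].
\]
The conditional mean of $Z_{t+\ell}+u(X_{t+\ell+1})$ given $\mathcal K_t$ and $X_{t+\ell}$ is $u(X_{t+\ell})$. Hence $E^*[U_{t+1}|\mathcal K_t]=U_t-Z_t$. With $b=4\ell+2C(Q^*)$, we obtain
\begin{equation}\label{eq:mart}
Z_t=\xi_t+U_t-U_{t+1},\qquad|U_t|\le b/2,\qquad|\xi_t|\le b,
\end{equation}
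where the $\xi_t=U_{t+1}-E^*[U_{t+1}|\mathcal K_t]$ are martingale increments.

The claim is trivial if $m>n$. Otherwise let $a=b\sqrt{n/m}\ge b$ and $\Sigma_t=\xi_1+\dots+\xi_t$. Define $\tau_0=0$ and $\tau_{r+1}=\inf\{t>\tau_r:|\Sigma_t-\Sigma_{\tau_r}|\ge a\}$. By Hoeffding's lemma,
\[
\cosh\big(2(\Sigma_t-\Sigma_{\tau_r})/a\big)\,e^{-2m(t-\tau_r)/n},\qquad t\ge\tau_r,
\]
is a supermartingale. By optional stopping, the conditional mean of $e^{-2m(\tau_{r+1}-\tau_r)/n}$ given the past at $\tau_r<\infty$ is at most $1/\cosh2\le e^{-1}$. Therefore $P^*(\tau_{3m}\le n)\le e^{2m}e^{-3m}=e^{-m}$.

Suppose that $\tau_{3m}>n$. The step function equal to $\Sigma_{\tau_r}$ on $[\tau_r,\tau_{r+1})$ stays within $a$ of $\Sigma$, and its total variation up to time $n$ is at most $3m(a+b)\le6ma$. So $\sum_{t\in I}\xi_t\le6ma+2ma$. The telescoping terms of \eqref{eq:mart} add at most $mb\le ma$, and $9ma=9b\sqrt{nm}$.
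\end{proof}

\begin{proof}[Proof of Lemma \ref{le:key}]
By (S) and Lemma~\ref{le:transfer}, we may assume that $k\le k_n$ and $f\in\mathcal F_{n,k}$. Changing one factor at a time in \eqref{eq:dens} gives
\[
\|p_\ell^{\nu,\theta}-p_\ell^{\nu',\theta'}\|_1\le\|\nu-\nu'\|_1+(\ell-1)\max_i\|Q_{i\cdot}-Q'_{i\cdot}\|_1+\ell\,d(f,f').
\]
For each $k\le k_n$, let $\nu'$ and the rows of $Q'$ range over an $\e$-net of $(\Delta_k,\|\cdot\|_1)$ of size at most $(3/\e)^k$, and let $f'$ range over a minimal $\e$-net of $\mathcal F_{n,k}$. Let $\mathcal G_n$ be the set of all the resulting functions $\operatorname{sign}(p_\ell^{\nu',\theta'}-p_\ell^*)$. Then $\log|\mathcal G_n|\lesssim n\e^2$ by (S), and for every $\nu\in\Delta_k$,
\begin{equation}\label{eq:norm}
\|p_\ell^{\nu,\theta}-p_\ell^*\|_1\le4\ell\e+\max_{g\in\mathcal G_n}\sum_i\nu_ih^\theta(i).
\end{equation}
Choose an integer $z\asymp n\e^2$ so large that $n2^{k_n}|\mathcal G_n|e^{-z}\le e^{-(C_0+4)n\e^2}$. The event in Lemma~\ref{le:int} depends only on $Y_{1:n}$. So, with $\Pn$-probability tending to one, it holds for all $g\in\mathcal G_n$ and all $m\ge z$.

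Now fix $\theta$, $g$ and $A\subset[k]$, and let $\zeta_t=\one_A(X_t)(h^\theta(X_t)-Z_t)$ and $\mathcal H_t=\sigma(X_{1:t},Y_{1:t-1})$. Under $P^\theta$ and given $\mathcal H_t$, the variable $\zeta_t$ is centered and lies in an interval of length $2$. It is also $\mathcal H_{t+\ell}$-measurable. Split the times $t\le n-\ell$ into residue classes modulo $\ell$. H\"older's inequality and Hoeffding's lemma give $E^\theta\exp(v\sum_{t\le n-\ell}\zeta_t)\le\exp(v^2\ell n/2)$ for all $v$, whence
\[
P^\theta\Big(\sum_{t\le n-\ell}\zeta_t>\sqrt{2\ell nz}\Big)\le e^{-z}.
\]
By Lemma~\ref{le:transfer}, with $\Pn$-probability tending to one, this sum is at most $\sqrt{2\ell nz}$ for all $g\in\mathcal G_n$ and all $A$.

The set $\{t\le n-\ell:X_t\in A\}$ is a union of at most $N(A,A^c)+1$ intervals. Combining the two bounds, with $m=z+N(A,A^c)$, we get for all $g\in\mathcal G_n$ and all $A$
\[
\sum_{i\in A}N_ih^\theta(i)\le2\ell+\sqrt{2\ell nz}+9b\sqrt{n(z+N(A,A^c))}\lesssim n\e+\sqrt{nN(A,A^c)}.
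\]
Take $A=A_s$ and integrate over $0\le s\le\|w\|$. This gives $\sum_iw_iN_ih^\theta(i)\lesssim n\e\|w\|+\sqrt nJ(w)$. The lemma follows from \eqref{eq:norm} and $|h^\theta|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:cuts}]
Fix $\theta$ and $A$, write $N=N(A,A^c)$ and $R=R(A,A^c)$, and keep $z$ as above. Under $P^\theta$, $N-R$ is the terminal value of a martingale with increments bounded by $1$ and predictable quadratic variation at most $R\le n-1$. The inequality of \citet{Fr75} gives
\[
P^\theta\big(|N-R|>\sqrt{2vz}+z,\ R\le v\big)\le2e^{-z},\qquad v=1,\dots,n.
\]
So $|N-R|\le\sqrt{2(R+1)z}+z$ outside an event of probability $2ne^{-z}$. Distinguishing $R\ge z$ from $R<z$, this implies $|\sqrt N-\sqrt R|\le3\sqrt z$. A union bound over $A$, together with (S) and Lemma~\ref{le:transfer}, completes the proof.
\end{proof}

\section{Proof of Lemma \ref{le:order}: models without superfluous states}\label{ap:order}

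Suppose that the statement fails for $L=r$ and $\delta=1/r$, for every $r$, and let $\nu^r$ and $\theta^r=(Q^r,f^r)$ be counterexamples. Along a subsequence, $\nu^r\to\nu$ and $Q^r\to Q$. Then $\nu Q=\nu$, and the support $S$ of $\nu$ is a proper subset of $[k]$. By invariance, $Q(S,S^c)=0$.

For $i\in S$, we have $0\le\nu_i^rf_i^r\le p_1^{\nu^r,\theta^r}$, and the right side converges to $p_1^*$ in $L_1(\lambda)$. By the Dunford--Pettis theorem, along a further subsequence, each $f_i^r$ with $i\in S$ converges weakly in $L_1(\lambda)$. Its limit $f_i$ is a probability density.

Fix $\ell$, integrate \eqref{eq:dens} for $(\nu^r,\theta^r)$ over a product of measurable sets, and let $r\to\infty$. The left side tends to the integral of $p_\ell^*$. On the right side, the paths not contained in $S$ have weights tending to $0$. So $p_\ell^*$ is, for every $\ell$, the marginal density of the stationary HMM on $S$ with parameters $\nu$, $Q$ and $(f_i)_{i\in S}$. As $|S|<k$, this contradicts the assumption on the order.\hfill$\square$

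\section{Proofs of Lemma \ref{le:dir} and Theorem \ref{th:random} (Dirichlet priors)}\label{ap:dir}

Under $\Pn$, given $k$ and $X_{1:n}=x_{1:n}$, the law of $Q$ is proportional to
\begin{equation}\label{eq:cond}
\mu^Q_{x_1}\prod_{i,j}Q_{ij}^{N_{ij}}\ \Pi(dQ\,|\,k).
\end{equation}
The first factor destroys conjugacy, and we treat it as a change of measure. Below, tightness and boundedness are always uniform in $n$ and in the path. Let $\underline\alpha$ and $\overline\alpha$ bound the $\alpha_{ij}$ from below and above. Put $\eta=\underline\alpha/4$, and define $p$ by $1/(1+\eta)=1/(1+2\eta)+1/p$. We use two facts.
\begin{itemize}
\item[(a)] If $V$ is a Gamma$(a,1)$ variable with $a\ge a_0>0$, and $s>-a_0$, then $E(V/a)^s\le C(a_0,s)$. Indeed, $\Gamma(a+s)/(a^s\Gamma(a))$ is continuous in $a$ and tends to $1$ at infinity.
\item[(b)] Let $T>0$ be bounded in $L^{1+\eta}(\mathsf P)$, with $1/T$ tight. Then a family of variables which is tight under $\mathsf P$ is tight under $T\,d\mathsf P/\mathsf ET$. This follows from H\"older's inequality, since $\mathsf ET$ is bounded away from $0$.
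\end{itemize}

Given an array $a_{ij}\ge\underline\alpha$, let the $F_{ij}$ be independent Gamma$(a_{ij},1)$ variables under $\mathsf P$, and put
\[
a_i=\sum_ja_{ij},\qquad m_i=\sum_jF_{ij},\qquad Q_{ij}=F_{ij}/m_i,\qquad w_i=n\mu_i^Q/m_i .
\]
Then $Q$ has independent Dirichlet$(a_{i\cdot})$ rows and is independent of $(m_i)$. The notation agrees with \eqref{eq:wF}, so \eqref{eq:bal} holds. Moreover,
\begin{equation}\label{eq:minmax}
\min_iw_i\le\frac{n}{\sum_im_i}\le\max_iw_i .
\end{equation}

\subsection{Proof of Lemma \ref{le:dir}}

Take $a_{ij}=\alpha_{ij}+N_{ij}$. Up to a density bounded above and below, \eqref{eq:cond} is the law of $Q$ under $T\,d\mathsf P/\mathsf ET$, where $T=w_{x_1}m_{x_1}/a_{x_1}$.

For $\emptyset\ne A\subsetneq[k]$, let $r_A=F(A^c,A)/F(A,A^c)$. This is a ratio of independent gamma variables. Their shapes are at least $\underline\alpha$, and by \eqref{eq:alt} they differ by at most $1+k^2\overline\alpha$. So $r_A$ is tight under $\mathsf P$, by (a). By \eqref{eq:bal}, $\max w/\min w\le\prod_A(1+r_A)$. With \eqref{eq:minmax} and (a), this shows that $w_i$, $1/w_i$, $1/T$ and
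\[
\frac{n\mu_i^Q}{N_i+1}=w_i\,\frac{m_i}{a_i}\,\frac{a_i}{N_i+1}
\]
are all tight under $\mathsf P$. By (b), it remains to bound $T$ in $L^{1+\eta}$.

Let $p'=(k2^k+2)p$. Call $A$ \emph{heavy} if $a(A,A^c)\ge p'+1$, and \emph{light} otherwise. Put
\[
\Lambda=\prod_{A\text{ heavy}}(1+r_A)\prod_{A\text{ light}}\big(1+F(A^c,A)\big).
\]
By (a), each factor is bounded in $L^{p'}$. We claim that, for $i\ne j$,
\begin{equation}\label{eq:edge}
w_i\le w_j\,\Lambda\,(1+1/F_{ij}).
\end{equation}
We may assume that $w_i>w_j$. Consider the sets $A_s$, where $s$ ranges over the values of $w$ in $[w_j,w_i)$. If all are heavy, \eqref{eq:bal} gives $w_i\le w_j\Lambda$. Otherwise, let $s$ be the smallest of these values for which $A_s$ is light. Then $s\le w_j\prod_{A\text{ heavy}}(1+r_A)$. Since $i\in A_s$ and $j\notin A_s$, \eqref{eq:bal} also gives $w_iF_{ij}\le sF(A_s^c,A_s)$. This proves \eqref{eq:edge}.

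Let $o$ be a state with $N_o\ge(n-1)/k$. Erasing loops from $x_{1:n}$ gives a simple path $\mathcal E$ from $x_1$ to $o$, possibly empty, all of whose edges have $N_{ij}\ge1$. As $w_o\le n/m_o$, \eqref{eq:edge} yields
\[
T\le\Big(\frac{m_{x_1}}{a_{x_1}}\,\frac{n}{m_o}\,\Lambda^k\Big)\prod_{(i,j)\in\mathcal E}\Big(1+\frac1{F_{ij}}\Big).
\]
For $n$ large, the first bracket is a product of at most $k2^k+2$ factors bounded in $L^{p'}$, so it is bounded in $L^p$. The $F_{ij}$ in the last product are independent, with shapes at least $1+\underline\alpha$, so that product is bounded in $L^{1+2\eta}$. H\"older's inequality concludes.\hfill$\square$

\subsection{Proof of Theorem \ref{th:random}}

Fix $k_0\ge3$ with $\eta(k_0-2)\ge4p$. On the event $\{k\le k_0\}$, inequality \eqref{eq:W} holds with the same proof, and Lemma~\ref{le:dir} applies conditionally on $k$. It remains to treat $k_0<k\le k_n$. From now on all bounds are also uniform in $k$. Note that $k^2\le n$.

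We use the following result \citep[Lemma 1]{Sa11}; see also \citep[Proposition 1]{ST11}. \emph{Let $Q$ have independent Dirichlet$(a_{i\cdot})$ rows, where $\sum_ja_{ij}=\sum_ja_{ji}$ for every $i$. Then the reversed matrix $\check Q_{ji}=\mu_i^QQ_{ij}/\mu_j^Q$ has independent rows, row $j$ being Dirichlet$(a_{\cdot j})$.}

To satisfy its hypothesis, we close the path into a cycle and take
\[
a_{ij}=\alpha^{(k)}_{ij}+N_{ij}+\one_{(i,j)=(x_n,x_1)} .
\]
Since $(m_j)$ is independent of $\check Q$, the array
\begin{equation}\label{eq:rev}
\check F_{ij}:=m_j\check Q_{ji}=F_{ij}\,w_i/w_j
\end{equation}
has the same law as $(F_{ij})$ under $\mathsf P$. Also, \eqref{eq:cond} is the law of $Q$ under $T\,d\mathsf P/\mathsf ET$, where
\[
T=w_{x_1}\,\frac{m_{x_1}}{a_{x_1}}\,\frac{m_{x_n}}{a_{x_n}}\,\frac{a_{x_nx_1}}{F_{x_nx_1}}
\]
is a constant multiple of $\mu^Q_{x_1}/Q_{x_nx_1}$.

\medskip\noindent\emph{Control of $\|w\|$ and of $T$.} As in \citep{Sa13}, we spread a ratio of stationary weights over many paths. For $i\ne j$, \eqref{eq:rev} gives
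\[
\Big(\frac{w_i}{w_j}\Big)^{k-2}=\prod_{l\ne i,j}\frac{\check F_{il}\check F_{lj}}{F_{il}F_{lj}} .
\]
The $2(k-2)$ edges in this product are distinct. Raise it to the power $\eta$, divide each variable by its shape, and separate numerator and denominator by the Cauchy--Schwarz inequality. By independence and (a), $\mathsf E(w_i/w_j)^{\eta(k-2)}\le C^k$. Hence
\[
\mathsf E(\max w/\min w)^{\eta(k-2)}\le k^2C^k,
\]
so $\max w/\min w$ is bounded in $L^{4p}$. The gamma variable $\sum_im_i$ has shape between $n$ and $(1+\overline\alpha)n$. By \eqref{eq:minmax} and (a), $\|w\|$ is bounded in $L^{2p}$ and $1/\min w$ is tight. Since $a_{x_nx_1}\ge1+\underline\alpha$, it follows from (a) and H\"older's inequality that $T$ satisfies the hypotheses of (b).

\medskip\noindent\emph{Control of $J(w)$.} Let $\xi_{ij}=\sqrt{a_{ij}}(\log F_{ij}-\mathsf E\log F_{ij})$, and define $\check\xi$ from $\check F$ in the same way. Each of these two arrays has independent centered entries, with variances
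\[
a_{ij}\sum_{r\ge0}(a_{ij}+r)^{-2}\le1+1/\underline\alpha .
\]
Let $\mathcal P$ be the orthogonal projection of $\mathbb R^{k\times k}$ onto the deterministic subspace of arrays $\sqrt{a_{ij}}(v_i-v_j)$, $v\in\mathbb R^k$, which has dimension $k-1$. By \eqref{eq:rev}, $\check\xi-\xi$ lies in this subspace, with $v=\log w$. Therefore
\begin{equation}\label{eq:energy}
\mathsf E\sum_{i,j}a_{ij}\log^2\frac{w_i}{w_j}=\mathsf E\|\mathcal P\check\xi-\mathcal P\xi\|_2^2\le4(1+1/\underline\alpha)\,k .
\end{equation}
Summing over consecutive values $s<s'$ of $w$ and using the Cauchy--Schwarz inequality,
\[
J(w)^2\le k\sum_{s}(s'-s)^2N(A_s,A_s^c)\le k\sum_{i,j}N_{ij}(w_i-w_j)^2\le k\|w\|^2\sum_{i,j}a_{ij}\log^2\frac{w_i}{w_j}.
\]
By \eqref{eq:energy}, $J(w)/k$ is tight under $\mathsf P$.

\medskip\noindent\emph{Conclusion.} We have $\sum_i|\mu_i^Q-w_iN_i/n|\le n^{-1}\|w\|\sum_i|m_i-N_i|$, and
\[
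\mathsf E\sum_i|m_i-N_i|\le\sum_i\sqrt{a_i}+\overline\alpha k^2+1\lesssim k\sqrt n .
\]
So, for $\nu=\mu^Q$ and this $w$, the right side of Lemma~\ref{le:key} divided by $\e+k/\sqrt n$ is tight under $\mathsf P$. By (b), it is also tight under $T\,d\mathsf P/\mathsf ET$. That lemma holds for all $w$ at once, so $w$ may depend on the auxiliary variables $m_i$. Since $k_n/\sqrt n\lesssim\e$, the ratio $D_\ell(\theta,\theta^*)/\e$ is bounded in $\Pn$-probability.\hfill$\square$

\section{Proof of Theorem \ref{th:sharp} (sharpness)}\label{ap:sharp}

Let $\kappa=1/(2s)-1>0$, so that $\e^{-2\kappa}=n\e^2$. Each prior below has the form $\frac12\Pi_0+\frac12\Pi_1$, where $\Pi_0$ ensures (K) and $D_1(\theta,\theta^*)$ equals a positive constant $\Pi_1$-almost surely. In both cases $f$ lies in the union of a segment and a point, so (S) holds. Writing $L_j=\int(p_n^\theta/p_n^*)(Y_{1:n})\,\Pi_j(d\theta)$, it suffices to show that $L_0/L_1=o_{P^*}(1)$.

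\medskip\noindent(i) Represent the true observations by a stationary HMM $(\mu^0,Q^0,f^0)$ with $k-1$ states. Choose a density $f^\dagger$ and a set $B$ with $\omega:=\int_B(f^\dagger-p_1^*)>0$. Let $\bar\mu=(\mu^0/2,1/2)\in\Delta_k$. Under $\Pi_1$, draw $q$ uniformly on $(0,1)$ and put
\[
Q=(1-q)\begin{pmatrix}Q^0&0\\0&1\end{pmatrix}+q\,\one\bar\mu,\qquad f=(f^0,f^\dagger),
\]
where $\one\bar\mu$ is the matrix whose rows all equal $\bar\mu$. The unique invariant distribution is $\bar\mu$, so $D_1(\theta,\theta^*)=\|f^\dagger-p_1^*\|_1/2$. Moreover $p_n^\theta\ge\frac12(1-q)^{n-1}p_n^*$, which gives $L_1\ge1/(2n)$.

Under $\Pi_0$, let $Q=Q^*$ and $f_i=(1-\delta)f_i^*+\delta f^\dagger$, where $\delta$ has distribution function $\exp(1-u^{-\kappa})$ on $(0,1]$. By \eqref{eq:K}, (K) holds. Let
\[
E_n=\Big\{\sum_{t=1}^n\Big(\one_B(Y_t)-\int_Bp_1^*\Big)\le\omega n^{3/4}/2\Big\}.
\]
Under the parameter indexed by $\delta$, each summand has mean $\omega\delta$. The decomposition \eqref{eq:mart} applies to the centered summands, with a constant $b$ that does not depend on $\delta$. Azuma's inequality then gives $P^*(E_n)\to1$, and $P^\theta(E_n)\le e^{-c\sqrt n}$ whenever $\delta>n^{-1/4}$. Hence
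\[
E^*[L_0\one_{E_n}]\le\exp(1-n^{\kappa/4})+e^{-c\sqrt n}=o(1/n),
\]
and $L_0/L_1=o_{P^*}(1)$.

\medskip\noindent(ii) Let $\mathcal Y=\{-1,1\}$, $g_\delta(y)=(1+\delta y)/2$ and $f_1^*=f_2^*=g_0$. Under both $\Pi_0$ and $\Pi_1$, let $Q_{12}=Q_{21}=q$, where $q$ has distribution function $\exp(c_0(4/3)^\kappa-c_0u^{-\kappa})$ on $(0,3/4]$ and $c_0=64^{-\kappa}/32$. This law has the stated tail property, and a positive continuous density at $1/2$.

Under $\Pi_1$, let $f=(g_0,g_1)$, so that $D_1(\theta,\theta^*)=1/2$. Keeping only the path that stays in state $1$ and the values $q\le\e^2/64$, we get
\[
L_1\ge\tfrac12(1-\e^2/64)^n\,e^{-n\e^2/32}\ge\tfrac12e^{-n\e^2/16}.
\]
Under $\Pi_0$, let $f=(g_\delta,g_\delta)$, where $\delta$ is independent of $q$ and has distribution function $\exp(1-u^{-2\kappa})$ on $(0,1]$. Then $Q$ and $f$ are independent under $\Pi$, and (K) holds because $K(g_0,g_\delta)\le2\delta^2$ for small $\delta$. Put $\Sigma=\sum_{t\le n}Y_t$. As $\log(1+x)\le x-x^2/4$ on $(-1,1]$, under $\Pi_0$ we have
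\[
\frac{p_n^\theta}{p_n^*}(Y_{1:n})=\prod_{t\le n}(1+\delta Y_t)\le e^{\delta\Sigma-n\delta^2/4}\le e^{2\Sigma^2/n-n\delta^2/8}.
\]
Splitting at $\delta=\e$ gives $L_0\le e^{2\Sigma^2/n}\big(e^{1-n\e^2}+e^{-n\e^2/8}\big)$. Since $\Sigma^2/n=O_{P^*}(1)$, we again have $L_0/L_1=o_{P^*}(1)$.\hfill$\square$

\section{Proofs of Corollaries \ref{co:par} and \ref{co:dpm}}\label{ap:app}

By Theorems~\ref{th:main}(iii) and~\ref{th:random}, it suffices to check (K) and (S). Consider the matrices $Q=(1-1/n)Q^*+Q'/n$, where $Q'$ is a transition matrix with entries at least $1/(2k^*)$. By \eqref{eq:K}, they satisfy $K(Q^*_{i\cdot},Q_{i\cdot})\le3/n$. Their volume, and the prior density on them, are at least $n^{-C}$. So only the emission densities matter in (K) once $n\te^2\gtrsim\log n$.

\begin{proof}[Proof of Corollary \ref{co:par}]
By (P), (K) holds with $\te^2=(\log n)/n$. Let $\mathcal F_{n,k}$ correspond to $\max_i\|\gamma_i\|\le n^{C}$. Its entropy is $O(k\log n)$. Take $k_n=k$ in the first case and $k_n=\lceil C\log n\rceil$ in the second. For $C$ large, Markov's inequality gives the prior bound in (S). Thus (S) holds with $n\e^2=\log n$ and $n\e^2=(\log n)^3$ respectively.
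\end{proof}

\begin{proof}[Proof of Corollary \ref{co:dpm}]
Theorem 4 of \citep{STG13} states that, under (H),
\[
\Pi_f\big(g:K(f_i^*,g)\le\te^2\big)\ge e^{-Cn\te^2}\qquad\text{for }\te=C'n^{-\beta/(2\beta+1)}(\log n)^{t_0}.
\]
This gives (K). For (S), we adapt the stick-breaking sieve of that paper by bounding the total number of atoms over all states. Let $\e=n^{-\beta/(2\beta+1)}(\log n)^t$, $H=\lfloor n\e^2/\log n\rfloor$ and $k_n=\lfloor\sqrt H\rfloor$.

Write $f_j=\phi_{\sigma_j}*P_j$, and let $H_j$ be the number of sticks of $P_j$ needed to leave a mass at most $1/n$. The $H_j-1$ are independent Poisson variables with mean $G(\mathbb R)\log n$. Define $\mathcal F_{n,k}$ by three requirements: $\sum_jH_j\le2H$, the first $H_j$ atoms of each $P_j$ lie in $[-n,n]$, and each $\sigma_j$ lies in $[1/n,e^n]$. Then
\[
\Pi(k>k_n\text{ or }f\notin\mathcal F_{n,k})\lesssim e^{-ck_n^2\log k_n}+\Big(\frac{ek_nG(\mathbb R)\log n}{H}\Big)^H+He^{-cn^2}+k_ne^{-cn}.
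\]
Since $H$ grows like a power of $n$, this is $O(e^{-c'n\e^2})$, which suffices because $\e/\te\to\infty$.

To cover $\mathcal F_{n,k}$, move the leftover mass of each $P_j$ to its first atom. Then approximate its weights within $1/n$ in $\|\cdot\|_1$, its atoms within $n^{-2}$, and $\log\sigma_j$ within $1/n$. Each $f_j$ moves by $O(1/n)$ in $L_1$, and there are $n^{O(H)}$ possible outcomes, including the choice of $(H_j)$. So $\log\mathcal N(\e,\mathcal F_{n,k},d)\lesssim H\log n\le n\e^2$, and (S) holds.
\end{proof}

\end{document}
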